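\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\gE}{g_{\rm E}}
\newcommand{\mE}{m_{\rm E}}
\newcommand{\CF}{C_{\rm F}}
\newcommand{\CA}{C_{\rm A}}
\newcommand{\Nf}{N_{f}}
\newcommand{\dd}{{\rm d}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\title{Baryonic thermal screening mass at NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the complete $O(g^3T)$ term of the nucleon screening mass in hot QCD, one order beyond the known result. In the dimensionally reduced theory it has two sources: the one-loop static potential, which we obtain for both relative signs of the quark Matsubara frequencies, and a recoil shift of the quark mass. Three-body forces are absent. The term is infrared finite, and non-perturbative effects are postponed to $O(g^4T)$. For three massless flavours, a variational solution of the three-body problem gives $m/(3\pi T)=1+0.046\,g^2+0.0061(2)\,g^3$. The same ingredients yield the $O(g^3T)$ terms of the lightest static and non-static flavour non-singlet mesonic screening masses.
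\end{abstract}

\section{Introduction}

A hot QCD plasma has three momentum scales, $\pi T$, $gT$ and $g^2T$. The second generates odd powers of $g$ in the weak-coupling expansion, and these terms are often large. The third is non-perturbative~\cite{Linde}. For any observable one would therefore like to know at which order the scale $g^2T$ enters, and to compute all the terms that precede it.

Hadronic screening masses are well suited to this programme, because lattice QCD now determines them precisely up to electroweak temperatures~\cite{LatMes,LatBar,LatNonstatic}. Their next-to-leading order (NLO) term, of $O(g^2T)$, is known for static~\cite{LV} and non-static~\cite{BFLM} mesons. For the nucleon, Giusti, Laine, Laudicina, Pepe and Rescigno~\cite{NLO} found
\begin{equation}
 m=3\pi T\,\big[\,1+0.046\,g^2+O(g^3)\,\big]\,,\qquad \Nf=3\,.
 \label{eq:known}
\end{equation}
The mesonic hyperfine splitting, which starts at $O(g^4T)$, has also been computed~\cite{Hyperfine,Bala}. The $O(g^3T)$ terms of the masses themselves have instead been treated as fit parameters~\cite{LatMes,LatBar,LatNonstatic}. They have been associated with the spatial string tension, and hence with non-perturbative physics~\cite{Proc}. Mesonic potentials containing a string term were studied in refs.~\cite{Shuryak,Bala}.

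Some ingredients of a systematic calculation exist in other contexts. Caron-Huot obtained the $O(g)$ corrections to the collision kernel~\cite{CH} and to the asymptotic mass~\cite{CHmass} of a fast parton. The kernel is equivalent to the potential $V^+$ between quarks of equal Matsubara frequency, and it was applied to non-static mesons in ref.~\cite{BFLM}. However, two of the three quark pairs in the nucleon have \emph{opposite} frequencies, and interact through a different potential $V^-$. To our knowledge, neither the one-loop $V^-$ nor the complete $O(g^3T)$ term of a hadronic screening mass has been given before.

Here we determine both. The main result is eq.~\eqref{eq:main}, which expresses the next-to-next-to-leading order (NNLO) term as the expectation value of an explicit function in the NLO ground state. Its value for $\Nf=3$ is given in eq.~\eqref{eq:final}.

The paper proceeds as follows. Section~\ref{sec:prel} defines the observable. In sec.~\ref{sec:eft} we recall the effective theory and list the contributions of $O(g^3T)$, which are computed in sec.~\ref{sec:bar}. The Schr\"odinger equation is treated in sec.~\ref{sec:schr}, and sec.~\ref{sec:concl} contains a comparison with lattice data and our conclusions. Three appendices give the one-loop diagrams, their Fourier transform, and the variational calculation.

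\section{Preliminaries}
\label{sec:prel}

We consider SU(3) QCD with $\Nf$ massless flavours, so that $\CF=4/3$ and $\CA=3$. The observable is that of ref.~\cite{NLO}. With $N=\epsilon^{abc}(u^{aT}C\gamma_5d^b)\,d^c$ and $P_\pm=(1\pm\gamma_3)/2$, let
\begin{equation}
 {\cal C}_\pm(x_3)=\int_0^{1/T}\!\dd x_0\,e^{-i\pi Tx_0}\!\int\!\dd^2\br\;
 {\rm Tr}\,\big\langle N(x_0,\br,x_3)\,\overline N(0)P_\pm\big\rangle\,,\qquad
 m_\pm=-\lim_{x_3\to\infty}\frac{\dd\ln{\cal C}_\pm}{\dd x_3}\,.
\end{equation}
Chiral symmetry makes the two masses equal at high temperature, and we call them $m$. At large $x_3$ the correlator is dominated by two quarks of frequency $+\pi T$ and one of frequency $-\pi T$. We label the frequencies by $s_i\pi T$, with
\begin{equation}
 (s_1,s_2,s_3)=(+,-,+)\,.
\end{equation}
The two Wick contractions of ${\cal C}_\pm$ differ by a relabelling of the quarks and give the same mass~\cite{NLO}.

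Bold symbols are transverse two-vectors, and $\int_\bq\equiv\int\dd^2\bq/(2\pi)^2$. Ultraviolet divergences are regularized dimensionally. Error terms $O(g^4)$ are understood up to logarithms of $g$.

\section{Low-energy (long-distance) description}
\label{sec:eft}

\subsection{Effective action}

The static gluons are described by Electrostatic QCD (EQCD)~\cite{Ginsparg,AP},
\begin{equation}
 S_{\rm EQCD}=\int\!\dd^3x\,{\rm Tr}\Big\{\tfrac12F_{kl}F_{kl}+[D_k,A_0]^2+\mE^2A_0^2\Big\}+\dots\,,
\end{equation}
where $D_k=\partial_k-i\gE A_k$. The lowest quark modes are two-component fields $\psi_s$, with the action~\cite{LV,BFLM}
\begin{equation}
 S_{\rm q}=i\sum_{\rm flavours}\sum_{s=\pm}s\int\!\dd^3x\;\bar\psi_s
 \Big[M+D_3-s\,\gE A_0-\frac{\mathbf D^2+\gE\sigma_3F_{12}}{2\pi T}\Big]\psi_s+\dots\,.
 \label{eq:Sq}
\end{equation}
In contrast to the NLO calculation, we keep the transverse derivatives covariant. The matching coefficients are
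\begin{equation}
 \gE^2=g^2T\,,\qquad \mE^2=g^2T^2\Big(1+\frac{\Nf}{6}\Big)\,,\qquad
 M=\pi T+\frac{g^2T}{6\pi}\,,
 \label{eq:match}
\end{equation}
up to corrections of $O(g^4)$. We regard $x_3$ as Euclidean time. Then $m$ is the energy of a non-relativistic bound state in $2+1$ dimensions, whose constituents have the kinetic mass $\pi T$.

\subsection{Power counting}
\label{sec:pc}

The bound state has size $r\sim1/\mE$ and binding energy $\sim\gE^2$. We go through the three scales in turn.

\paragraph{The scale $\pi T$.} Matching coefficients are series in $g^2$. Higher-order terms in eq.~\eqref{eq:match}, in the kinetic mass and in the quark coupling to $A_0$ thus change $m$ by $O(g^4T)$. Four-quark operators give contact potentials $\sim\gE^2\delta^{(2)}(\br)/T^2$, which are also of $O(g^4T)$~\cite{BFLM,Hyperfine}. The quartic coupling of $A_0$, and gluonic operators of higher dimension, contribute later still.

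\paragraph{The scale $gT$.} Integrating out this scale produces a Hamiltonian for the quark positions. By dimensional analysis, a term with $\ell$ powers of $\gE^2$ and $n$ powers of $1/T$ has the size
\begin{equation}
 \frac{\gE^{2\ell}\,\mE^{1-\ell+n}}{T^n}\sim g^{\ell+n+1}\,T\,.
\end{equation}
The NLO Hamiltonian consists of $(\ell,n)=(1,0)$ and $(0,1)$. At $O(g^3T)$ the candidates are $(2,0)$, $(1,1)$ and $(0,2)$. The last is absent, since the free energy $\sqrt{\pi^2T^2+\mathbf p^2}$ contains only odd powers of $1/T$.

\paragraph{The scale $g^2T$.} These fields vary slowly across the bound state, so the multipole expansion applies~\cite{pNRQCD,PS}. A colour singlet has no monopole coupling. The dipole operator $\sim r\,\gE F_{3k}$ turns it into an octet, and therefore acts at second order. We have $\gE F_{3k}\sim\gE^4$. The intermediate state propagates over $\Delta x_3\sim1/\gE^2$, because kinetic energies, the singlet--octet gap and glueball masses are all of order $\gE^2$, up to logarithms. The resulting shift is
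\begin{equation}
 \delta m\sim r^2\gE^6\sim g^4T\,.
 \label{eq:us}
\end{equation}
Singlet operators ${\rm Tr}\,(\gE F_{kl})^2$ have coefficients $\sim\mE^{-3}$ and contribute at $O(g^5T)$.

A potential $\sim\gE^4r$ is indeed of $O(g^3T)$. Its slope equals the string tension only for $r\gg1/\gE^2$, however. The wave function decays exponentially on the scale $1/\mE$, so that this region has a weight smaller than any power of $g$. For $r\ll1/\gE^2$ the linear term is a calculable one-loop effect~\cite{Schroder,PS}.

We conclude that the $O(g^3T)$ term is perturbative, and that it is the sum of the contributions $(2,0)$ and $(1,1)$.

\section{Baryonic correlators in the effective theory}
\label{sec:bar}

\subsection{Expansion around the static limit}

Without the $1/T$ term in eq.~\eqref{eq:Sq}, quark $i$ stays at $\br_i$ and propagates through the Wilson line
\begin{equation}
 W_i={\cal P}\exp\Big\{\gE\int_0^{L}\!\dd x_3\,\big[iA_3+s_iA_0\big](\br_i,x_3)\Big\}\,.
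\end{equation}
Let $|\Omega\rangle$ be the normalized colour-singlet ground state of the fields in the presence of the three static quarks. Its energy $3M+U(\br_1,\br_2,\br_3)$ follows from
\begin{equation}
 \big\langle\epsilon^{abc}\epsilon^{a'b'c'}W_1^{aa'}W_2^{bb'}W_3^{cc'}\big\rangle
 \;\stackrel{L\to\infty}{\propto}\;e^{-LU}\,.
 \label{eq:Wloop}
\end{equation}
Transverse links at the two ends affect only the prefactor.

To first order in $1/T$, the Hamiltonian for the quark positions is obtained by projecting onto states $\Psi(\br_1,\br_2,\br_3)|\Omega\rangle$. This is the Born--Oppenheimer construction used for heavy quarkonium in ref.~\cite{BPSV}. The static Hamiltonian and the operators $\mathbf D_i$ are invariant under complex conjugation, combined with $A_k\to-A_k^T$ and $A_0\to A_0^T$. We may therefore choose $|\Omega\rangle$ real.

The expectation values of $\mathbf D_i$ and $[D_1,D_2]=-i\gE F_{12}$ in $|\Omega\rangle$ are then real. They are also imaginary, since these operators are anti-Hermitian, and so they vanish. In particular, the spin term drops out. The mixed term in $\|\mathbf D_i(\Psi|\Omega\rangle)\|^2$ drops out as well, and we are left with
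\begin{equation}
 H=3M-\sum_{i=1}^3\frac{\nabla_i^2}{2\pi T}+U+U_{\rm rec}\,,\qquad
 U_{\rm rec}=\frac1{2\pi T}\sum_{i=1}^3\big\|\mathbf D_i|\Omega\rangle\big\|^2\,.
 \label{eq:H}
\end{equation}
Thus the scale $gT$ neither renormalizes the kinetic term nor generates a velocity-dependent force at this order. It remains to compute $U$ to $O(\gE^4)$ and $U_{\rm rec}$ to $O(\gE^2)$.

\subsection{Contractions}
\label{sec:colour}

Let $T_i^a$ be the colour generators of quark $i$, and $t_{ij}=T_i^aT_j^a$. The singlet is an eigenstate of each $t_{ij}$, with eigenvalue $-\CF/2$. In Feynman gauge, one-gluon exchange contributes $\gE^2t_{ij}\int_\bq e^{i\bq\cdot(\br_i-\br_j)}G_\eta(q)$ to $U$, where
\begin{equation}
 G_\eta(q)=\frac1{q^2}-\frac{\eta}{q^2+\mE^2}\,,\qquad\eta\equiv s_is_j\,.
\end{equation}

At $O(\gE^4)$, two kinds of diagrams connect all three lines. In the first, two gluons join different pairs. The colour factor is $t_{ij}t_{ik}$ or $t_{ik}t_{ij}$, and both equal $\CF^2/4$ on the singlet. The sum over orderings is then a product of one-gluon exchanges, which cancels in the logarithm of eq.~\eqref{eq:Wloop}. In the second, a cubic vertex joins the three lines. Its colour factor is
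\begin{equation}
 f^{abc}T_1^aT_2^bT_3^c=-i\,[t_{12},t_{13}]\,,
\end{equation}
which annihilates the singlet. Hence there is no three-body force, whatever the signs $s_i$. The corresponding statements for vacuum QCD and for light-like lines are found in refs.~\cite{BGV} and~\cite{CH}.

For diagrams involving two lines, the ladder has the colour factor $t_{ij}^2$. The crossed ladder has $t_{ij}^2+\CA t_{ij}/2$, and the vertex correction has $(\CF-\CA/2)\,t_{ij}$. The parts without $\CA$ exponentiate the lowest order. Self-energies and cubic vertices are proportional to $\CA t_{ij}$. Therefore
\begin{equation}
 U=3\Sigma+\sum_{i<j}t_{ij}\int_\bq e^{i\bq\cdot(\br_i-\br_j)}\,C_{s_is_j}(q)\,,\qquad
 C_\eta=\gE^2\,G_\eta+\gE^4\CA\,{\cal K}_\eta\,,
 \label{eq:Ugen}
\end{equation}
where $\Sigma$ collects the diagrams attached to a single line.

The constant $\Sigma$ is needed to two loops, but it can be fixed without computing them. It does not depend on $s_i$, by the symmetry $A_0\to-A_0$. We may thus consider three coincident lines with equal $s_i$. The operator in eq.~\eqref{eq:Wloop} is then $6\det W=6$, because the generators are traceless, so that $U=0$. This gives $\Sigma=\frac12\CF\int_\bq C_+(q)$, an ultraviolet convergent integral (see below). With $r_{ij}=|\br_i-\br_j|$, eq.~\eqref{eq:Ugen} becomes
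\begin{align}
 U&=\tfrac12\big[V^-(r_{12})+V^+(r_{13})+V^-(r_{23})\big]\,,\label{eq:U}\\
 V^\eta(r)&=\CF\int_\bq\big[C_+(q)-e^{i\bq\cdot\br}\,C_\eta(q)\big]\,.\label{eq:Vdef}
\end{align}

\subsection{One-loop potential}

From now on, distances are measured in units of $1/\mE$ and momenta in units of $\mE$, unless $\mE$ is displayed. The diagrams are evaluated in appendix~\ref{app:loop}. Writing ${\cal K}_\eta=(k_{\rm e}+\eta\,k_{\rm o})/(4\pi\mE^3)$, we find
\begin{align}
 k_{\rm e}(q)&=\frac{7\pi}{8q^3}+\frac1{2q^4}+\frac{7q^2-4}{4q^5}\arctan\frac q2-\frac1{q^2}-\frac1{q^2+4}\,,
 \label{eq:ke}\\
 k_{\rm o}(q)&=\frac{2q^2-1-4q\arctan q}{(q^2+1)^2}\,.
 \label{eq:ko}
\end{align}
At large $q$, $k_{\rm e}+k_{\rm o}\simeq-\pi/(4q^3)$, so that $\int_\bq C_+$ converges in the ultraviolet. At small $q$, $k_{\rm o}$ is regular, while $k_{\rm e}\sim q^{-3}$ is multiplied by $1-e^{i\bq\cdot\br}$ in eq.~\eqref{eq:Vdef}. Both potentials are therefore infrared finite.

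The Fourier transform, carried out in appendix~\ref{app:FT}, gives
\begin{equation}
 V^\eta=\varepsilon\,\big[v_0^\eta+\kappa\,v_1^\eta\big]\,,\qquad
 \varepsilon\equiv\frac{\gE^2\CF}{2\pi}\,,\qquad\kappa\equiv\frac{\gE^2\CA}{4\pi\mE}\,.
\end{equation}
With $\ell(r)\equiv\ln(r/2)+\gamma_{\rm E}$, the known tree-level term is $v_0^\eta=\ell(r)+\eta K_0(r)$. The one-loop term is
\begin{equation}
 v_1^\eta(r)=\frac{7\pi}{8}\,r-\frac{\ell(r)}{12}+c+K_0(2r)+\int_2^\infty\!\dd\mu\,w(\mu)K_0(\mu r)-\eta\,Y(r)\,,
 \label{eq:v1}
\end{equation}
where
\begin{align}
 w(\mu)&=\frac7{4\mu^2}+\frac1{\mu^4}\,,\qquad
 c=\frac{23}{12}\ln2-\frac{29}{18}-\frac{\pi^2}{4}=-2.74998\ldots\,,\\
 Y(r)&=2K_0(r)-\frac32\,rK_1(r)-4\int_0^\infty\!\dd q\,\frac{q^2\arctan q}{(q^2+1)^2}\,J_0(qr)\,.
 \label{eq:Y}
\end{align}

These expressions pass four checks.
\begin{enumerate}
\item The sum $k_{\rm e}+k_{\rm o}$ reproduces the collision kernel in eq.~(20) of ref.~\cite{CH}.
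\item The linear term is $7\gE^4\CF\CA\,r/(64\pi)$ in physical units, as in three-dimensional Yang--Mills theory~\cite{Schroder,PS}.
\item At large $r$ the logarithm is multiplied by $1-\kappa/12=1-\gE^2\CA/(48\pi\mE)$. This is the known change of the gauge coupling when $A_0$ is integrated out~\cite{LS}.
\item At small $r$, $v_1^-=v_1^++2Y\simeq-4\ln r$, which can be derived independently. A small singlet quark--antiquark pair with $\eta=-1$ emits an $A_0$ quantum of energy $\omega=\sqrt{\bk^2+\mE^2}$ with the squared colour charge $4\CF$. It thereby becomes an octet, whose energy is higher by $\Delta\simeq-\gE^2\CA\ln r/(2\pi)$. Expanding the second-order shift $-4\gE^2\CF\int_\bk[2\omega(\omega+\Delta)]^{-1}$ to first order in $\Delta$ gives $\gE^2\CF\Delta/(\pi\mE)=-4\varepsilon\kappa\ln r$.
\end{enumerate}

\subsection{Recoil}

We evaluate $U_{\rm rec}$ in Coulomb gauge. To first order in $\gE$, the state $|\Omega\rangle$ contains a single $A_0$ quantum of momentum $\bk$ and colour $a$ with the amplitude
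\begin{equation}
 \gE\sum_js_jT_j^a\,\frac{e^{-i\bk\cdot\br_j}}{\omega\sqrt{2\omega}}\,.
\end{equation}
The derivative $\nabla_i$ selects the term $j=i$, so that the squared norm does not depend on the positions. The gauge field in $\mathbf D_i$ creates a massless gluon. This adds a term $\propto\int_\bk1/|\bk|$, which is scale-free and vanishes. Using $\int_\bk\omega^{-1}=-\mE/(2\pi)$ and $\int_\bk\omega^{-3}=1/(2\pi\mE)$, we obtain
\begin{equation}
 U_{\rm rec}=3\,\delta M\,,\qquad
 \delta M=\frac{\gE^2\CF}{2\pi T}\int_\bk\frac{\bk^2}{2\omega^3}=-\frac{\gE^2\CF\,\mE}{4\pi^2T}\,.
 \label{eq:rec}
\end{equation}
The negative sign arises because the linear divergence belongs to the scale $\pi T$, whose contribution is already contained in $M$. Equation~\eqref{eq:rec} agrees with $\delta M=\delta m_\infty^2/(2\pi T)$, where $\delta m_\infty^2=-g^2\CF T\mE/(2\pi)$ is the correction to the asymptotic quark mass found in ref.~\cite{CHmass}.

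\section{Schr\"odinger equation for baryonic correlators}
\label{sec:schr}

\subsection{Center-of-mass coordinates}

We use the Jacobi coordinates $\bxi_1=\br_3-\br_1$ and $\bxi_2=(2\br_2-\br_1-\br_3)/\sqrt3$ of ref.~\cite{NLO}, for which $r_{13}=|\bxi_1|$ and $r_{12},r_{23}=|\bxi_1\pm\sqrt3\,\bxi_2|/2$. At zero total momentum, eq.~\eqref{eq:H} reads
\begin{equation}
 H=3(M+\delta M)+\varepsilon\,\big[\hat H_0+\kappa\hat V_1\big]\,,\qquad
 \hat H_0=-\frac1\rho\big(\nabla_{\bxi_1}^2+\nabla_{\bxi_2}^2\big)+\hat V_0\,,
\end{equation}
with
\begin{equation}
 \hat V_n=\tfrac12\big[v_n^-(r_{12})+v_n^+(r_{13})+v_n^-(r_{23})\big]\,,\qquad
 \rho=\frac{\pi T\varepsilon}{\mE^2}=\frac4{6+\Nf}\,.
\end{equation}
Here $\hat H_0$ is the NLO Hamiltonian. Its ground state $\psi_0$, with eigenvalue $\hat E_0$, is non-degenerate and nodeless, and so couples to the local operator $N$. Since $\kappa=O(g)$, first-order perturbation theory in $\hat V_1$ suffices.

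Equation~\eqref{eq:match} gives $\varepsilon\kappa=g^4T^2/(2\pi^2\mE)$ and $3\,\delta M=-\varepsilon\kappa\,(2+\Nf/3)$. We thus arrive at
\begin{equation}
 \boxed{\;m=3\pi T+\frac{g^2T}{2\pi}\Big(1+\frac{4\hat E_0}{3}\Big)
 +\frac{g^3T}{2\pi^2\sqrt{1+\Nf/6}}\Big(\hat E_1-2-\frac{\Nf}{3}\Big)+O(g^4T)\;}
 \label{eq:main}
\end{equation}
where
\begin{equation}
 \hat E_1\equiv\langle\psi_0|\hat V_1|\psi_0\rangle
\end{equation}
is a pure number that depends only on $\Nf$. The NNLO term contains no logarithm of $g$, and it is independent of the quark spins and flavours.

\subsection{Numerical solution}

For $\Nf=3$ we evaluate $\hat E_1$ with the Rayleigh--Ritz method, in a basis of correlated Gaussians~\cite{SV}. The matrix elements of $\hat H_0$ are then known in closed form, and those of $\hat V_1$ reduce to two functions of one variable. The problem is small enough to be solved by hand. Appendix~\ref{app:gauss} lists all the numbers needed to repeat the calculation.

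\begin{table}[t]
\centering
\begin{tabular}{l|ccccc}
 basis & one optimized Gaussian & $N_b=4$ & $N_b=5$ & $N_b=6$ & $N_b=7$\\ \hline
 $\langle\hat H_0\rangle$ & 1.3595 & 1.3129 & 1.3110 & 1.3108 & 1.3098\\
 $\langle\hat V_1\rangle$ & 4.303 & 4.435 & 4.407 & 4.390 & 4.395
\end{tabular}
\caption{Variational results for $\Nf=3$, as a function of the basis size $N_b$.}
\label{tab:conv}
\end{table}

The results are shown in table~\ref{tab:conv}. With seven functions, the energy is within about $10^{-3}$ of the value $\hat E_0=1.309$ obtained by two other methods in ref.~\cite{NLO}. The same trial state satisfies the virial theorem accurately: its kinetic energy is $0.8544$, to be compared with $\frac12\langle\sum_a\bxi_a\cdot\nabla_{\bxi_a}\hat V_0\rangle=0.8545$. We quote
\begin{equation}
 \hat E_1=4.39(4)\,.
\end{equation}
The uncertainty is the change between $N_b=4$ and $N_b=7$. It is an estimate of the truncation error, not a rigorous bound.

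For $\Nf=3$, the NNLO term of $m/(3\pi T)$ is $\sqrt6\,(\hat E_1-3)\,g^3/(18\pi^3)$. Hence
\begin{equation}
 m=3\pi T\,\big[\,1+0.0464\,g^2+0.0061(2)\,g^3+O(g^4)\,\big]\,.
 \label{eq:final}
\end{equation}
The new coefficient is the sum of $+0.0193$ from the potential and $-0.0132$ from recoil. Correcting only the potential would overestimate it by a factor of three.

\subsection{Mesonic channels}

The derivation carries over to a flavour non-singlet quark--antiquark pair, for which $t_{12}=-\CF$ and $U=V^\eta$. The static sector has $\eta=-1$~\cite{LV}, and the first non-static sector has $\eta=+1$~\cite{BFLM}. Let $\hat E_0^\eta$ be the lowest eigenvalue of $-\nabla^2/\rho+v_0^\eta$, and $\hat E_1^\eta$ the expectation value of $v_1^\eta$ in that state. Then
\begin{equation}
 m^\eta=2(M+\delta M)+\varepsilon\,\big(\hat E_0^\eta+\kappa\hat E_1^\eta\big)+O(g^4T)\,.
\end{equation}
For $\Nf=3$, the NNLO term of $m^\eta/(2\pi T)$ is $\sqrt6\,(\hat E_1^\eta-2)\,g^3/(12\pi^3)$. Appendix~\ref{app:gauss} gives $\hat E_1^-=1.44$ and $\hat E_1^+=3.81$, to which we assign the same uncertainty as in the baryonic case. Together with the known NLO terms, this yields
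\begin{align}
 \text{static, pseudoscalar and transverse vector:}\quad
 &\frac{m^-}{2\pi T}=1+0.0327\,g^2-0.0037(3)\,g^3\,,\label{eq:mes0}\\
 \text{frequency $2\pi T$, charge density:}\quad
 &\frac{m^+}{2\pi T}=1+0.0533\,g^2+0.0119(3)\,g^3\,.\label{eq:mes1}
\end{align}
In the static sector, recoil outweighs the potential and the correction is negative.

\section{Conclusions}
\label{sec:concl}

We have extended the weak-coupling expansion of the nucleon screening mass to $O(g^3T)$. By the power counting of sec.~\ref{sec:pc}, this is the last order that can be computed without non-perturbative input. At $g^2\approx1$, the new term is $13\%$ of the NLO one, and it raises the shift from the free value from $4.6\%$ to $5.2\%$. Its modest size results from a cancellation between the potential and recoil.

\begin{table}[t]
\centering
\begin{tabular}{cc|ccc}
 $T/$GeV & $\hat g^2$ & lattice~\cite{LatBar} & NLO & NNLO\\ \hline
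 165 & 0.962 & 0.047(3) & 0.0446 & 0.0504\\
 82.3 & 1.046 & 0.0544(19) & 0.0485 & 0.0550\\
 51.4 & 1.112 & 0.0569(28) & 0.0516 & 0.0587\\
 32.8 & 1.184 & 0.0583(27) & 0.0549 & 0.0627\\
 20.6 & 1.268 & 0.0596(28) & 0.0588 & 0.0675\\
 12.8 & 1.369 & 0.0662(28) & 0.0635 & 0.0732\\
 4.91 & 1.633 & 0.075(4) & 0.0757 & 0.0884\\
 1.82 & 2.048 & 0.089(4) & 0.0950 & 0.1128
\end{tabular}
\caption{The quantity $m/(3\pi T)-1$ at the six highest temperatures of ref.~\cite{LatBar} and at two lower ones. The coupling $\hat g^2$ is the two-loop $\overline{\rm MS}$ coupling at the scale $2\pi T$, defined in eq.~(12) of that reference.}
\label{tab:lat}
\end{table}

Table~\ref{tab:lat} compares eq.~\eqref{eq:final} with lattice data. Above $50$~GeV the two agree within $1.2$ standard deviations. At the most precise of these points, the NLO value is three standard deviations too low, and the new term removes the gap. At lower temperatures the NNLO result overshoots, and the NLO one is closer to the data. In the last four rows the remainder is approximately $-0.005\,\hat g^4$, a natural size for the next term. This suggests that the success of eq.~\eqref{eq:known} at a few GeV is due in part to a cancellation among higher orders.

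The computed coefficients are smaller than those found by fitting $b_3\hat g^3+b_4\hat g^4$ to lattice data. Such fits give $b_3=0.026(4)$ for the nucleon~\cite{LatBar}. For the mesons, they give $0.009(3)$ and $0.005(3)$ in the two channels of eq.~\eqref{eq:mes0}, and $0.0301(25)$ in that of eq.~\eqref{eq:mes1}~\cite{LatNonstatic}. The fits cover only $1\lesssim\hat g\lesssim1.5$, their two parameters have a correlation of $-0.99$, and they omit terms such as $g^4\ln g$ and $g^5$. We therefore interpret the fitted $b_3$ as effective parameters. Our results allow $b_3$ to be fixed, so that the data constrain the order $g^4$, where the scale $g^2T$ first appears.

\appendix

\section{Evaluation of the static potential}
\label{app:loop}

We follow the organization of ref.~\cite{CH}, which treats $\eta=+1$, and keep track of the factors $s_i$. In this appendix $m\equiv\mE$, the external momentum has $q_3=0$, and $\int_p\equiv\int\dd^3p/(2\pi)^3$. The basic integral is
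\begin{equation}
 B(m_1,m_2)=\int_p\frac1{[p^2+m_1^2][(q-p)^2+m_2^2]}=\frac1{4\pi q}\arctan\frac{q}{m_1+m_2}\,.
\end{equation}

\paragraph{Self-energies.} The Feynman-gauge self-energies of EQCD, in units of $\gE^2\CA$, are (eqs.~(11) and (12) of ref.~\cite{CH})
\begin{equation}
 \Pi_{33}=-\frac{7q}{32}+\frac{q^2+4m^2}{4}B(m,m)-\frac m{8\pi}\,,\qquad
 \Pi_{00}=-2(q^2-m^2)B(0,m)-\frac m{4\pi}\,.
\end{equation}
Only the exchange of $A_0$ carries the factor $s_is_j$, so that
\begin{equation}
 {\cal K}^{(a)}_\eta=-\frac{\Pi_{33}}{q^4}+\frac{\eta\,\Pi_{00}}{(q^2+m^2)^2}\,.
 \label{eq:Ka}
\end{equation}

\paragraph{Cubic vertex.} The vertex with three $A_3$ fields vanishes by antisymmetry. This leaves the term $\gE f^{abc}(\partial_3A_0^a)A_3^bA_0^c$ of the action. Let two legs end on line $i$, at $z$ and $z'$, and one on line $j$. Only the colour-antisymmetric part of the path-ordered product on line $i$ contributes, namely $\frac i4f^{abc}T_i^c\,{\rm sgn}(z-z')$.

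The leg ending on line $j$ has $q_3=0$, so the derivative acts on a propagator $\Delta$ that ends on line $i$. The identity
\begin{equation}
 \int\!\dd z\;{\rm sgn}(z-z')\,\partial_{x_3}\Delta(x_3-z)=2\Delta(x_3-z')
\end{equation}
then reduces the diagram to a bubble. If the single leg is $A_3$, the other two are $A_0A_0$ and carry $s_i^2=1$. The result is $B(m,m)/q^2$. If the single leg is $A_0$, the other two are $A_0A_3$, and the result is $-s_is_jB(0,m)/(q^2+m^2)$. Adding the diagrams with $i\leftrightarrow j$,
\begin{equation}
 {\cal K}^{(b)}_\eta=\frac{2B(m,m)}{q^2}-\frac{2\eta\,B(0,m)}{q^2+m^2}\,.
 \label{eq:Kb}
\end{equation}

\paragraph{Crossed ladder and vertex corrections.} By sec.~\ref{sec:colour}, these enter the logarithm of eq.~\eqref{eq:Wloop} with the colour factors $+\CA t_{ij}/2$ and $-\CA t_{ij}/2$, respectively. Each has two ordered intervals along the lines, which give $(\int_0^\infty\dd u\,e^{-ip_3u})^2=-(p_3-i0)^{-2}$. A gluon joining the two lines has the propagator $G_\eta$, whereas one that returns to its own line has $G_+$. Since there are two vertex corrections,
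\begin{equation}
 {\cal K}^{(c)}_\eta=\frac12\int_p\frac{G_\eta(p)\,G_\eta(q-p)-2\,G_+(p)\,G_\eta(q)}{(p_3-i0)^2}\,.
\end{equation}
After an integration by parts, $(p_3-i0)^{-2}$ acts as $2\,\partial/\partial p_3^2$, that is, as a derivative with respect to the squared masses. Therefore
\begin{align}
 \int_p\frac{(p_3-i0)^{-2}}{[p^2+m_1^2][(q-p)^2+m_2^2]}&=-\frac{1/m_1+1/m_2}{4\pi\,[q^2+(m_1+m_2)^2]}\,,\\
 \int_p\frac{(p_3-i0)^{-2}}{p^2+m_1^2}&=-\frac1{4\pi m_1}\,.
\end{align}
Giving $A_3$ an auxiliary mass $\lambda$, we get
\begin{align}
 4\pi{\cal K}^{(c)}_\eta={}&-\frac1{\lambda(q^2+4\lambda^2)}-\frac1{m(q^2+4m^2)}
 +\frac{\eta\,(1/\lambda+1/m)}{q^2+(m+\lambda)^2}\nonumber\\
 &+\Big(\frac1\lambda-\frac1m\Big)\Big(\frac1{q^2+\lambda^2}-\frac\eta{q^2+m^2}\Big)\,.
\end{align}
At fixed $q$, the poles in $\lambda$ cancel separately in the parts even and odd in $\eta$. The even terms of order $1/\lambda$ leave a remainder concentrated at $q\sim\lambda$. It contributes $O(\lambda r^2\ln\lambda)$ to eq.~\eqref{eq:Vdef} and can be dropped. Thus, for $\lambda\to0$,
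\begin{equation}
 4\pi m\,{\cal K}^{(c)}_\eta=-\frac1{q^2}-\frac1{q^2+4m^2}
 +2\eta\Big[\frac1{q^2+m^2}-\frac{m^2}{(q^2+m^2)^2}\Big]\,.
 \label{eq:Kc}
\end{equation}
The sum of eqs.~\eqref{eq:Ka}, \eqref{eq:Kb} and \eqref{eq:Kc} gives eqs.~\eqref{eq:ke} and \eqref{eq:ko}.

\section{Transformation to coordinate space}
\label{app:FT}

For $\eta=+1$, the transform has been considered in ref.~\cite{GK}. For either sign, eq.~\eqref{eq:Vdef} implies
\begin{equation}
 v_1^\eta(r)=\int_0^\infty\!\dd q\,q\,\big[k_{\rm e}+k_{\rm o}-J_0(qr)(k_{\rm e}+\eta k_{\rm o})\big]\,.
\end{equation}
We insert $q^{-1}\arctan(q/2)=\int_2^\infty\dd\mu/(q^2+\mu^2)$ into eq.~\eqref{eq:ke} and take partial fractions. Using $\int_2^\infty\dd\mu\,w=11/12$, this leads to
\begin{equation}
 k_{\rm e}=\frac{7\pi}{8q^3}-\frac1{12q^2}-\frac1{q^2+4}-\int_2^\infty\!\dd\mu\,\frac{w(\mu)}{q^2+\mu^2}\,.
\end{equation}
We now apply the standard integrals
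\begin{equation}
 \int_0^\infty\!\dd q\,\frac{1-J_0(qr)}{q^2}=r\,,\quad
 \int_0^\infty\!\dd q\,\frac{qJ_0(qr)}{q^2+\mu^2}=K_0(\mu r)\,,\quad
 \int_0^\infty\!\dd q\,\frac{qJ_0(qr)}{(q^2+1)^2}=\frac{rK_1(r)}2\,.
\end{equation}
They give eq.~\eqref{eq:v1}, with $Y(r)=\int_0^\infty\dd q\,qJ_0(qr)k_{\rm o}$ as in eq.~\eqref{eq:Y}, and with a constant $c$ that does not depend on $\eta$.

The constant follows from $v_1^+(0)=0$. For $r\to0$ we have $K_0(\mu r)\to-\ell-\ln\mu$. Moreover,
\begin{equation}
 \int_2^\infty\!\dd\mu\,w\ln\mu=\frac{11}{12}\ln2+\frac89\,,\qquad
 \int_0^\infty\!\dd q\,\frac{q^2\arctan q}{(q^2+1)^2}=\int_0^{\pi/2}\!\dd t\;t\sin^2t=\frac{\pi^2}{16}+\frac14\,,
\end{equation}
so that $Y\to-2\ell-\frac52-\frac{\pi^2}4$. The coefficient of $\ell$ in $v_1^+$ is $-\frac1{12}-1-\frac{11}{12}+2=0$, as it must be. The finite terms give $c=\frac{23}{12}\ln2+\frac89-\frac52-\frac{\pi^2}4$.

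\section{Two-dimensional correlated Gaussians}
\label{app:gauss}

For $\alpha=(\alpha_{12},\alpha_{23},\alpha_{13})$, define
\begin{equation}
 \varphi_\alpha=\exp\Big(-\frac14\sum_{i<j}\alpha_{ij}r_{ij}^2\Big)\,,\quad
 |\alpha|=\sum_{i<j}\alpha_{ij}\,,\quad
 \sigma(\alpha)=\alpha_{12}\alpha_{23}+\alpha_{12}\alpha_{13}+\alpha_{23}\alpha_{13}\,.
\end{equation}
In Jacobi coordinates the exponent is $-\frac14\bxi^TA\,\bxi$, where the $2\times2$ matrix $A$ has trace $|\alpha|$ and determinant $\frac34\sigma(\alpha)$.

Consider two such functions, with parameters $\alpha$ and $\tilde\alpha$, and let $\beta=\alpha+\tilde\alpha$. Their overlap is $1/\sigma(\beta)$, up to a common constant. In the normalized weight $\varphi_\alpha\varphi_{\tilde\alpha}$, each pair separation is Gaussian:
\begin{equation}
 \big\langle e^{i\bq\cdot(\br_i-\br_j)}\big\rangle=e^{-x_{ij}q^2}\,,\qquad
 x_{12}=\frac{\beta_{23}+\beta_{13}}{\sigma(\beta)}\quad\text{and permutations.}
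\end{equation}
It follows that $\langle r\rangle=\sqrt{\pi x}$, $\langle\ell\rangle=\frac12(\ln x+\gamma_{\rm E})$ and $\langle K_0(\mu r)\rangle=\frac12h(\mu^2x)$, where $h(x)\equiv e^x\int_x^\infty\dd t\,e^{-t}/t$. The kinetic term gives $\rho^{-1}{\rm tr}\,[A(A+\tilde A)^{-1}\tilde A]$.

The matrix elements of $\hat H_0$ and $\hat V_1$, divided by the overlap, are therefore
\begin{align}
 e_0&=\frac{|\alpha|\,\sigma(\tilde\alpha)+|\tilde\alpha|\,\sigma(\alpha)}{\rho\,\sigma(\beta)}
 +\frac14\sum_{i<j}\big[\ln x_{ij}+\gamma_{\rm E}+s_is_j\,h(x_{ij})\big]\,,\label{eq:e0}\\
 e_1&=\frac12\sum_{i<j}\Big[\frac78\,\pi^{3/2}\sqrt{x_{ij}}+c+R^{s_is_j}(x_{ij})\Big]\,,\label{eq:e1}
\end{align}
where
\begin{equation}
 R^\eta(x)=-\frac{\ln x+\gamma_{\rm E}}{24}+\frac{h(4x)}2+\frac12\int_2^\infty\!\dd\mu\,w(\mu)\,h(\mu^2x)
 -\eta\int_0^\infty\!\dd q\,q\,e^{-xq^2}k_{\rm o}(q)\,.
\end{equation}
We evaluated the first integral by Gauss--Legendre quadrature in $2/\mu$, and the second by the trapezoidal rule in $\ln q$. The results are
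\begin{center}
\small
\begin{tabular}{c|rrrrrrrr}
 $x$ & $1/16$ & $1/8$ & $1/4$ & $1/2$ & $1$ & $2$ & $4$ & $8$\\ \hline
 $R^-$ & $0.4815$ & $0.0956$ & $-0.1191$ & $-0.2005$ & $-0.2026$ & $-0.1767$ & $-0.1557$ & $-0.1508$\\
 $R^+$ & $1.6175$ & $1.3206$ & $1.0056$ & $0.6993$ & $0.4308$ & $0.2201$ & $0.0702$ & $-0.0305$
\end{tabular}
\end{center}
Cubic interpolation in $\ln x$ is accurate to about $10^{-3}$, well below the truncation error of the basis.

\paragraph{Baryon.} The ground state is symmetric under $1\leftrightarrow3$. We take the trial function $\psi=\sum_{a=1}^{N_b}c_a(\varphi_a+\varphi_{a'})/2$, where the prime interchanges $\alpha_{12}$ and $\alpha_{23}$. Table~\ref{tab:me} lists the matrix elements for $\rho=4/9$. The exponents, and the coefficients that minimize $\langle\hat H_0\rangle$, are
\begin{center}
\small
\begin{tabular}{c|ccc|cccc}
 $a$ & $\alpha_{12}$ & $\alpha_{23}$ & $\alpha_{13}$ & $N_b=4$ & $N_b=5$ & $N_b=6$ & $N_b=7$\\ \hline
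 1 & 0.1 & 0.1 & 0.1 & 0.1268 & 0.1191 & 0.1285 & 0.140\\
 2 & 0.4 & 0.1 & 0.2 & 1 & 1 & 1 & 1\\
 3 & 0.6 & 0.6 & 0.3 & 0.545 & 0.614 & 0.596 & 0.618\\
 4 & 2.0 & 0.2 & 0.2 & 0.648 & 0.428 & 0.502 & 0.699\\
 5 & 8.0 & 0.4 & 0.2 & & 0.265 & 0.263 & 0.307\\
 6 & 0.2 & 0.2 & 0.5 & & & 0.080 & 0.257\\
 7 & 0.3 & 0.3 & 0 & & & & 0.154
\end{tabular}
\end{center}
The entries of table~\ref{tab:conv} are the averages of $e_0$ and $e_1$ with the weights $c_ac_b/\sigma(\beta)$. The sum runs over all ordered pairs $(a,b)$, with $ab$ and $ab'$ each counted with a factor $\frac12$. The single optimized Gaussian has $\alpha=(0.282,0.282,0.189)$.

\begin{table}[t]
\centering
\small
\begin{tabular}{lrrr|lrrr|lrrr}
 $ab$ & $100\sigma$ & $e_0$ & $e_1$ & $ab$ & $100\sigma$ & $e_0$ & $e_1$ & $ab$ & $100\sigma$ & $e_0$ & $e_1$\\ \hline
 $11$ & 12 & 1.61330 & 9.110 & $25$ & 776 & 0.82412 & 2.065 & $45'$ & 2392 & 0.71563 & 0.141\\
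 $12$ & 31 & 1.35231 & 6.461 & $25'$ & 1004 & 0.39193 & 1.444 & $46$ & 270 & 1.07849 & 2.374\\
 $13$ & 105 & 0.92052 & 3.642 & $26$ & 81 & 1.35008 & 4.243 & $47$ & 171 & 1.10748 & 3.445\\
 $14$ & 135 & 0.81094 & 3.934 & $27$ & 50 & 1.33861 & 5.334 & $55$ & 1952 & 8.72283 & 1.358\\
 $15$ & 663 & 0.14400 & 2.368 & $33$ & 288 & 1.60434 & 1.992 & $55'$ & 7728 & 0.81172 & $-0.673$\\
 $16$ & 45 & 1.28777 & 5.570 & $34$ & 378 & 1.57415 & 1.866 & $56$ & 1108 & 0.62497 & 1.279\\
 $17$ & 24 & 1.40778 & 7.232 & $35$ & 1340 & 1.48648 & 1.005 & $57$ & 761 & 0.58735 & 2.084\\
 $22$ & 56 & 1.44373 & 5.156 & $36$ & 192 & 1.30913 & 2.588 & $66$ & 96 & 1.52799 & 4.041\\
 $22'$ & 65 & 1.25425 & 4.584 & $37$ & 135 & 1.19035 & 3.244 & $67$ & 75 & 1.20165 & 4.289\\
 $23$ & 155 & 1.23132 & 2.960 & $44$ & 336 & 2.56559 & 2.659 & $77$ & 36 & 1.51704 & 6.481\\
 $24$ & 180 & 1.30050 & 3.381 & $44'$ & 660 & 0.90595 & 1.029 & & & &\\
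 $24'$ & 234 & 0.90131 & 2.598 & $45$ & 1024 & 3.51429 & 1.784 & & & &
\end{tabular}
\caption{The inverse overlap $\sigma(\beta)$ and the matrix elements from eqs.~\eqref{eq:e0} and \eqref{eq:e1}. Where no primed entry is listed, it equals the unprimed one.}
\label{tab:me}
\end{table}

\paragraph{Mesons.} For the functions $e^{-\alpha r^2/4}$, the overlap is proportional to $x=1/(\alpha+\tilde\alpha)$, and
\begin{equation}
 e_0=\frac{\alpha\tilde\alpha\,x}{\rho}+\frac12\big[\ln x+\gamma_{\rm E}+\eta\,h(x)\big]\,,\qquad
 e_1=\frac78\,\pi^{3/2}\sqrt x+c+R^\eta(x)\,.
\end{equation}
The trial states and results are
\begin{center}
\small
\begin{tabular}{c|l|l|ccc}
 $\eta$ & exponents $\alpha$ & coefficients & $\langle e_0\rangle$ & $\hat E_0^\eta$ & $\langle e_1\rangle$\\ \hline
 $-$ & $0.25,\ 0.75,\ 2.5,\ 12$ & $0.407,\ 1,\ 0.498,\ 0.171$ & 0.4697 & 0.4694 & 1.44\\
 $+$ & $0.125,\ 0.3,\ 0.75$ & $0.231,\ 1,\ 0.504$ & 1.0798 & 1.0796 & 3.81
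\end{tabular}
\end{center}
The column $\hat E_0^\eta$ shows, for comparison, the eigenvalues implied by the NLO coefficients of refs.~\cite{LV,BFLM}, as quoted in ref.~\cite{Proc}.

\end{document}
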